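\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\PSL}{PSL}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\title[Perfect complexes with minimal homology]{Twisted Koszul complexes and perfect complexes with minimal homology in arbitrary rank}
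\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the perfect cochain complexes over $(\ZZ/2)^r\rtimes Q$ in characteristic two with $2^r$-dimensional total homology, for all $r$ and all groups $Q$ of odd order. The invariants are a degree, a character, a parameter ideal and an element of an explicit vector space, which is zero in the known case $r=2$. The classification extends to groups with Cohen--Macaulay cohomology, and in rank two to all primes. As an application, the cochain complex of a free action with total Betti number $2^r$ is determined by its parameter ideal.
\end{abstract}

\maketitle

\section{Introduction}

Carlsson \cite{carlsson1986} conjectured that a nonempty finite, free $(\ZZ/2)^r$-CW complex has total mod $2$ Betti number at least $2^r$, the value for a product of $r$ spheres. The algebraic version of the conjecture predicts the same bound for every perfect complex with nonzero homology over the group algebra. Its analogue at odd primes fails for $r\geq 8$ by work of Iyengar and Walker \cite{iyengarwalker}. In characteristic two it is now a theorem of VandeBogert \cite{vandebogert}, for every finite group of $2$-rank $r$. The bound is attained by the complexes that Benson and Carlson \cite{bensoncarlson} build from systems of parameters in group cohomology.

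This leaves the problem of finding all complexes that attain the bound. R\"uping and Stephan \cite[Theorem~1.1]{ruepingstephan} solved it for $(\ZZ/2)^2\rtimes Q$ with $Q$ of odd order. They showed that the complexes correspond to triples $(l,L,J)$ consisting of an integer, a one-dimensional $Q$-representation and a $Q$-invariant parameter ideal. Their argument counts ranks in a spectral sequence with three columns and is specific to rank two. We solve the problem in every rank.

From rank three on, a fourth invariant is needed. Let $R$ be a cohomology ring of Krull dimension $r$ with an action of $Q$, and let $J\subset R$ be a $Q$-invariant parameter ideal. We set
\begin{equation}\label{eq:K}
W_J=\Sigma^{-1}(J/R^{>0}J),\qquad \cK(J)=\bigoplus_{k=2}^{r-1}\Hom^1_Q(\Lambda^kW_J,R/J).
\end{equation}
Here $\Sigma^{-1}$ lowers degrees by one, and $\Hom^1_Q$ denotes the equivariant linear maps that raise degrees by one.

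\begin{theorem}[see~\cref{thm:classification}]\label{thm:intro1}
Let $\FF$ be a field of characteristic two and let a finite group $Q$ of odd order act on $P=(\ZZ/2)^r$. The quasi-isomorphism classes of perfect cochain complexes over $\FF[P\rtimes Q]$ with $2^r$-dimensional total homology are in bijection with the quadruples $(l,L,J,\kappa)$, where $l$ is an integer, $L$ is a one-dimensional $Q$-representation, $J\subset H^*(BP;\FF)$ is a $Q$-invariant parameter ideal, and $\kappa\in\cK(J)$.
\end{theorem}

The first three invariants of a complex $C$ are those of \cite{ruepingstephan}: $l$ is the lowest degree with nonzero homology, $L=\Ext^l_{\FF[P]}(\FF,C)$, and $J$ is the annihilator of $\Ext^*_{\FF[P]}(\FF,C)$. The element $\kappa$ records higher terms that can be added to the differential of a Koszul complex. It depends on auxiliary choices, which are made once for each $J$. For $r=2$ we have $\cK(J)=0$ and recover the result of R\"uping and Stephan. For $r\geq3$ and trivial $Q$, the space $\cK(J)$ is nonzero unless $J$ is the maximal ideal; see \cref{ex:rankthree}.

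The classification is not tied to elementary abelian groups. Call a complex \emph{unipotent} for a group $N$ if all composition factors of its homology as an $N$-module are trivial. This is no condition if $N$ is a $p$-group and the characteristic is $p$.

\begin{theorem}[see~\cref{thm:classification}]\label{thm:intro2}
Let $\FF$ be a field of characteristic $p>0$ and let $1\to N\to G\to Q\to 1$ be an extension of finite groups with $p\nmid |Q|$. Suppose that $H^*(BN;\FF)$ is Cohen--Macaulay of Krull dimension $r$, and that $p=2$ or $r\leq 2$. Then the quasi-isomorphism classes of perfect cochain complexes over $\FF[G]$ that are unipotent for $N$ and have $2^r$-dimensional total homology are in bijection with the quadruples $(l,L,J,\kappa)$ as above, where now $J\subset H^*(BN;\FF)$.
\end{theorem}

For instance, $N$ can be any abelian or dihedral $2$-group, or $\ZZ/p\times\ZZ/p$ for any prime $p$. \cref{cor:sylow} treats groups whose Sylow subgroup is not normal. In \cref{sec:examples} we show that none of the three hypotheses can be deleted. The description fails for every $N$ whose cohomology is not Cohen--Macaulay, it fails for non-unipotent complexes over $A_5$, and for every odd $p$ it fails for $(\ZZ/p)^r$ with $r$ large. We do not know the first rank in which it fails at an odd prime.

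The proof has three parts. In \cref{sec:dg} we determine the dg modules over a polynomial ring for which VandeBogert's bound is an equality. For free resolutions of modules in characteristic different from two, the corresponding statement is due to Walker \cite{walker}. We show that such a dg module is self-dual and therefore has many endomorphisms. Adjoining an endomorphism to the ring as a new variable preserves equality, which allows an induction. The resulting dg modules are of the kind studied by Banks and VandeBogert \cite{banksvandebogert1} as Koszul differential modules.

In \cref{sec:twisted} we classify the complexes whose cohomology is the quotient by a given regular sequence. Over commutative rings, Banks and VandeBogert \cite{banksvandebogert2} describe differential modules with prescribed homology by an obstruction theory in Ext groups. We use a similar order-by-order construction over the cochains of $BN$. The main point is that the tensor product of representations makes it unobstructed and yields a unique normal form. In \cref{sec:classification} we pass from elementary abelian subgroups to $N$, and give a separate argument with Tate duality in rank two.

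Finally, most of the complexes that we classify do not come from spaces. For each $J$, at most one value of $\kappa$ does.

\begin{theorem}[see~\cref{thm:rigidity}]
In the situation of \cref{thm:intro2}, let $X$ be a finite, free $G$-CW complex whose total cohomology $H^*(X;\FF)$ is unipotent for $N$ and has dimension $2^r$. Then the kernel of $H^*(BN;\FF)\to H^*(X/N;\FF)$ determines the cellular cochain complex of $X$ up to equivariant homotopy equivalence.
\end{theorem}

\section{Unipotent complexes}\label{sec:unipotent}

Let $\FF$ be a field of characteristic $p>0$. We fix an extension $1\to N\to G\to Q\to1$ of finite groups with $p\nmid|Q|$ and write $R=H^*(BN;\FF)$. Complexes of representations are cochain complexes that are bounded below and have finite-dimensional total homology. A complex is \emph{perfect} if it is quasi-isomorphic to a bounded complex of finitely generated projective, equivalently injective, modules. For a complex $C$ over $\FF[G]$ we write
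\[H^*_N(C)=\Ext^*_{\FF[N]}(\FF,C).\]
This is a graded $R$-module with a compatible action of $Q$; see \cite[Section~2]{ruepingstephan}. It is finitely generated by the Evens--Venkov theorem \cite[Section~4.2]{benson}.

By Quillen \cite{quillen}, the Krull dimension $r$ of $R$ is the $p$-rank of $N$. A \emph{parameter ideal} is an ideal of finite codimension generated by $r$ homogeneous elements of positive degree. If $p$ is odd, these elements have even degree, since classes of odd degree are nilpotent. The ring $R$ is Cohen--Macaulay if and only if some, equivalently every, homogeneous system of parameters is a regular sequence.

From now on, unipotent means unipotent for $N$. Over $\FF[N]$, a unipotent complex is built from shifts of $\FF$ by finitely many cones.

\begin{lemma}\label{lem:bottom}
Suppose that $H^i(Y)$ is unipotent and $H^i_N(Y)=0$ for all $i<n$. Then $H^i(Y)=0$ for $i<n$, and $H^n_N(Y)=H^n(Y)^N$. In particular, a map of unipotent complexes that induces an isomorphism on $H^*_N$ is a quasi-isomorphism.
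\end{lemma}
\begin{proof}
If $Y$ has no homology below degree $i$, then $H^i_N(Y)=H^i(Y)^N$. A nonzero unipotent module has a nonzero fixed vector, so the first statement follows by induction. For the second, apply it to the cone.
\end{proof}

\begin{lemma}\label{lem:perfect}
A unipotent complex $C$ over $\FF[G]$ is perfect if and only if $H^*_N(C)$ is finite-dimensional. In this case $H^*_N(C)$ vanishes above the top degree of $H^*(C)$.
\end{lemma}
\begin{proof}
A surjection onto a projective module splits. So a perfect complex is equivalent to a complex of injectives that ends in the top degree of its homology. This proves one implication and the last claim.

Suppose that $H^*_N(C)$ is finite-dimensional. Then so is $\Ext^*_{\FF[N]}(C,C)$, since $C$ is built from $\FF$. For a simple $\FF[N]$-module $T$, the ring $R$ acts on $\Ext^*_{\FF[N]}(T,C)$ through $\Ext^*_{\FF[N]}(C,C)$. Being finitely generated, this module is finite-dimensional. Hence the minimal injective resolution of $C$ over $\FF[N]$ is bounded. As $p\nmid|Q|$, the complex $C$ is a summand of the complex induced from its restriction to $N$, and thus perfect.
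\end{proof}

We will also use the complexes of Benson and Carlson \cite[Section~4]{bensoncarlson}. For homogeneous $f_1,\dots,f_c\in R^{>0}$, let $B_c=B(f_1,\dots,f_c)$ be the tensor product of the cones of the maps $f_i\colon\FF[-|f_i|]\to\FF$ in the derived category of $\FF[N]$. It is unipotent with $2^c$-dimensional homology, and there is an exact sequence
\begin{equation}\label{eq:BC}
0\to H^*_N(B_{c-1})/f_cH^*_N(B_{c-1})\to H^*_N(B_c)\to \Sigma^{|f_c|-1}\ker\bigl(f_c\mid H^*_N(B_{c-1})\bigr)\to0.
\end{equation}
Thus $H^*_N(B_c)=R/(f_1,\dots,f_c)$ for a regular sequence. For a system of parameters, $H^*_N(B_r)$ is finite-dimensional and $B_r$ is perfect.

\section{Differential graded modules of rank \texorpdfstring{$2^r$}{2\textasciicircum r}}\label{sec:dg}

In this section $p=2$, and $S=\FF[x_1,\dots,x_r]$ is a graded polynomial ring with homogeneous maximal ideal $\fm$. It is essential that the variables may have arbitrary positive degrees. Differentials have degree one, and chain maps are homogeneous of any degree. We write $h(M)=\dim_\FF H^*(M)$. A dg $S$-module $M$ is \emph{finite free} if its underlying graded module is free of finite rank, and \emph{minimal} if in addition $dM\subset\fm M$.

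We recall some standard facts; compare \cite[Section~2]{vandebogert}. Cancelling unit entries of $d$ splits a finite free dg module into a minimal one and contractible ones of rank two. Let $M\neq0$ be minimal with lowest degree $l$. On $M^l$ the differential has the form $\sum x_iy_i$, where the sum is over the variables of degree one and the $y_i$ are endomorphisms of $M^l$. Since $d^2=0$, the $y_i$ commute and square to zero, so $M^l$ contains a nonzero cycle. By induction, every finite free dg module has a \emph{flag}, that is, a homogeneous basis in which $d$ is strictly triangular. It follows that a quasi-isomorphism of minimal dg modules is an isomorphism, and that the following hold for finite free $M$.
\begin{enumerate}
\item[(F1)] The lowest nonzero homology group of $M$ injects into $H^*(M\otimes_S\FF)$.
\item[(F2)] We have $h(\Hom_S(M,Y))\leq\rank(M)\,h(Y)$ for every dg module $Y$.
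\item[(F3)] If $h(M)$ is finite, then so is $h(M^*)$, where $M^*=\Hom_S(M,S)$.
\end{enumerate}
For (F3), note that each $M[x_i^{-1}]$ is acyclic with a flag, hence contractible.

The next result is the chain of inequalities established in the proof of \cite[Theorem~2.8]{vandebogert}, applied to the localization of $M$ at $\fm$.

\begin{theorem}[VandeBogert]\label{thm:vdb}
If $M$ is finite free and $0<h(M)<\infty$, then
\[2^r\,h(M)\leq h(M\otimes_SM)\leq\rank(M)\,h(M).\]
In particular, $\rank(M)\geq2^r$.
\end{theorem}

We call $M$ \emph{extremal} if it is minimal of rank $2^r$ and $h(M)<\infty$. Then $M^*$ is extremal as well, and $h(M\otimes_SM)=2^rh(M)$.

\begin{lemma}\label{lem:extension}
Let $M$ be extremal.
\begin{enumerate}
\item If $M'\subset M$ is a dg submodule generated by part of a homogeneous basis, then every chain map $M'\to M$ extends to $M$.
\item The lowest nonzero homology group of $M$ is one-dimensional.
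\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $Y$ satisfies $h(\Hom_S(M,Y))=2^rh(Y)<\infty$. By (F2) for $M'$ and $M/M'$, the connecting maps vanish in the long exact sequence of
\[0\to\Hom_S(M/M',Y)\to\Hom_S(M,Y)\to\Hom_S(M',Y)\to0.\]
Hence every chain map $M'\to Y$ extends to $M$. This applies to $Y=M^*$, because $\Hom_S(M,M^*)=M^*\otimes_SM^*$.

Choose nonzero cycles $e\in M$ and $e'\in M^*$ of lowest degree. Each is part of a basis. So there is a chain map $\Psi\colon M\to M^*$ with $\Psi(e)=e'$, and by symmetry a chain map $\Phi\colon M^*\to M$ with $\Phi(e')=e$. By \cref{thm:vdb}, the dg module $M$ is indecomposable. Its chain endomorphisms of degree zero form a finite-dimensional algebra, so each of them is nilpotent or invertible. As $\Phi\Psi$ fixes $e$, it is invertible. Comparing ranks, $\Psi$ is an isomorphism up to a shift. Therefore
\[h(\Hom_S(M,M))=h(\Hom_S(M,M^*))=2^rh(M^*)=2^rh(M),\]
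and (1) follows by taking $Y=M$.

If $e,e''$ were linearly independent cycles of lowest degree, then (1) would give an endomorphism that fixes $e$ and kills $e''$. It would be neither nilpotent nor invertible. This proves (2).
\end{proof}

We use the order ideal theorem of Evans and Griffith \cite{evansgriffith} in the following form \cite[Theorem~9.5.2]{brunsherzog}. Let $X$ be a minimal free resolution of a finitely generated module over a regular local ring containing a field. If $c\geq1$ and $x\in X_c$ is part of a basis, then the coordinates of $dx\in X_{c-1}$ generate an ideal of height at least $c$. The first half of the next proof is a known argument for free summands of conormal modules; compare \cite{iyengar}.

\begin{lemma}\label{lem:regular}
Let $J\subset\fm$ be a homogeneous ideal and let $f_1,\dots,f_c\in J$ be homogeneous. If there are $S$-linear maps $\phi_j\colon J\to S/J$ with $\phi_j(f_i)=\delta_{ij}$, then $f_1,\dots,f_c$ is a regular sequence.
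\end{lemma}
\begin{proof}
We localize at $\fm$. Let $X$ be the minimal free resolution of $S/J$, let $K$ be the Koszul complex on the $f_i$ with generators $e_i$, and let $\iota\colon K\to X$ be a chain map that is the identity in degree zero. Lift $\phi_j$ to a chain map $\Phi_j\colon X\to X$ that lowers the homological degree by one. Let $\xi_j\colon K\to K$ be the contraction dual to $e_j$. The maps $\Phi_j\iota$ and $\iota\xi_j$ induce the same map $K_1\to S/J$, so they are homotopic. Hence $\Phi_1\cdots\Phi_c\iota$ is homotopic to $\iota\xi_1\cdots\xi_c$. As $K$ and $X$ are minimal, these two maps agree modulo $\fm$.

It follows that $x=\iota(e_1\wedge\dots\wedge e_c)$ is not in $\fm X_c$. The coordinates of $dx$ lie in $(f_1,\dots,f_c)$. By the order ideal theorem this ideal has height $c$.
\end{proof}

The following lemma is a basic fact from the theory of rank varieties \cite{carlson}.

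\begin{lemma}\label{lem:linear}
Let $\Lambda$ be an exterior algebra over $\FF$ on finitely many generators, with augmentation ideal $\Lambda_+$. If the kernel and the image of multiplication by $w\in\Lambda_+$ on $\Lambda$ agree, then $w\notin\Lambda_+^2$.
\end{lemma}
\begin{proof}
By assumption $\Lambda$ is free over $A=\FF[w]/(w^2)$. So $\Ext^*_A(\FF,\FF)\cong\Ext^*_\Lambda(\Lambda/w\Lambda,\FF)$ is finitely generated over $\Ext^*_\Lambda(\FF,\FF)$, which acts by restriction. The latter algebra is generated in degree one. If $w\in\Lambda_+^2$, then restriction vanishes in degree one, and $\Ext^*_A(\FF,\FF)$ would be finite-dimensional. This is false.
\end{proof}

Suppose that we are given homogeneous elements $f_I\in\fm$ for the nonempty subsets $I\subset\{1,\dots,c\}$, with $|f_I|-1=\sum_{i\in I}(|f_i|-1)$, where $f_i=f_{\{i\}}$. Let $K(f_\bullet)$ be the free $S$-module on generators $e_I$ of degree $\sum_{i\in I}(|f_i|-1)$, including $e_\emptyset$, with
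\[de_I=\sum_{\emptyset\neq I'\subset I}f_{I'}\,e_{I\setminus I'}.\]
Thus $d=\sum_If_I\xi_I$, where $\xi_I$ is the product of the contractions $\xi_i$ for $i\in I$. The $\xi_I$ commute and square to zero, so $d^2=0$. If $f_1,\dots,f_c$ is a regular sequence, then filtering by $|I|$ shows that $H^*(K(f_\bullet))=S/(f_1,\dots,f_c)$, generated by $e_\emptyset$.

\begin{theorem}\label{thm:extremal}
Every extremal dg module $M$ with lowest degree zero is isomorphic to some $K(f_\bullet)$ for which $f_1,\dots,f_r$ is a regular sequence.
\end{theorem}
\begin{proof}
Let $e$ be a cycle that spans $H^0(M)$. We use induction on the dimension of $H^*(M)/Se$, for all graded polynomial rings at once.

First assume that $H^*(M)=Se\cong S/J$. Suppose that we have found homogeneous $f_1,\dots,f_c\in J$ and $y_1,\dots,y_c\in M$ such that $dy_i=f_ie$ and such that $e,y_1,\dots,y_c$ are linearly independent modulo $\fm M$. We start with $c=0$. By \cref{lem:extension}, there are chain maps $\theta_j\colon M\to M$ with $\theta_j(e)=0$ and $\theta_j(y_i)=\delta_{ij}e$. They induce zero on $H^*(M)$. For $f\in J$, choose $y$ with $dy=fe$. Then $\theta_j(y)$ is a cycle, and its class $\phi_j(f)\in S/J$ does not depend on $y$. By \cref{lem:regular}, the sequence $f_1,\dots,f_c$ is regular.

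Next we construct elements $f_I$ and a chain map $\iota\colon K(f_\bullet)\to M$ with $\iota(e_\emptyset)=e$ and $\iota(e_{\{i\}})=y_i$. Let $|I|\geq2$ and suppose that the construction is done for the proper subsets of $I$. The element $\zeta=\sum_{\emptyset\neq I'\subsetneq I}f_{I'}e_{I\setminus I'}$ is a cycle. Since $H^*(M)=Se$, we can write $\iota(\zeta)=f_Ie+dm$. This defines $f_I$, and we put $\iota(e_I)=m$.

The cone of $\iota$ has homology $\Sigma^{-1}J/(f_1,\dots,f_c)$. If this is nonzero, choose $g\in J\setminus(f_1,\dots,f_c)$ homogeneous of least degree and $y$ with $dy=ge$. The cycle $(ge_\emptyset,y)$ represents a nonzero class of lowest degree in the cone. By (F1), the image of $y$ in $M\otimes_S\FF$ is not in the image of $\iota\otimes_S\FF$. So we can continue with $f_{c+1}=g$ and $y_{c+1}=y$. As a regular sequence has length at most $r$, we eventually reach $J=(f_1,\dots,f_c)$. Then $c=r$, and $\iota$ is a quasi-isomorphism of minimal dg modules, hence an isomorphism.

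Now assume that there is a homogeneous cycle $z$ whose class is not in $Se$. We derive a contradiction. By \cref{lem:extension}, we have $|z|>0$, and there is a chain map $\theta\colon M\to M$ with $\theta(e)=z$. Let $\tilde S=S[u]$ with $|u|=|z|$, and let $\tilde M$ be the cone of
\[u+\theta\colon M\otimes_S\tilde S\to M\otimes_S\tilde S.\]
This map is injective, and its cokernel is $M$ with $u$ acting by $\theta$. So $\tilde M$ is a finite free dg $\tilde S$-module of rank $2^{r+1}$ with $H^*(\tilde M)=H^*(M)$ and $ue=z$ in homology. \cref{thm:vdb} for $\tilde S$ shows that $\tilde M$ has no contractible summand. Hence $\tilde M$ is extremal, and $\theta(M)\subset\fm M$. By induction $\tilde M\cong K(f_\bullet)$ for elements $f_I\in\tilde S$, and $H^*(M)=\tilde S/(f_1,\dots,f_{r+1})$.

Modulo $(\fm,u^2)$, the differential of $\tilde M$ is $u$ times an endomorphism $w$ of $\tilde M\otimes_{\tilde S}\FF$. In the description as a cone, $w$ maps one copy of $M\otimes_S\FF$ identically onto the other, so its kernel equals its image. In the description as $K(f_\bullet)$, we have $w=\sum_Ic_I\xi_I$, where $c_I\in\FF$ is the coefficient of the monomial $u$ in $f_I$. The span of the $e_I$ is free of rank one over the exterior algebra on the $\xi_i$. By \cref{lem:linear}, we have $c_{\{j\}}\neq0$ for some $j$. By homogeneity $f_j=c_{\{j\}}u+s$ with $s\in S$. Since $f_je=0$ in homology, the class of $z=ue$ lies in $Se$. This is the desired contradiction.
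\end{proof}

\begin{corollary}\label{cor:elementary}
Let $E=(\ZZ/2)^r$ and $S=H^*(BE;\FF)$. Let $C$ be a perfect complex over $\FF[E]$ with $2^r$-dimensional homology that starts in degree zero. Then $H^*_E(C)\cong S/J$ for a parameter ideal $J$, and $H^*(C)\cong\Lambda W_J$ as graded vector spaces.
\end{corollary}
\begin{proof}
Choose $C$ bounded and finitely generated. Carlsson's BGG functor gives a finite free dg $S$-module $M$ with $H^*(M)\cong H^*_E(C)$ and $M\otimes_S\FF\cong C$; see \cite{carlsson1986} and \cite[Section~5]{ruepingstephan}. Its minimal summand is extremal, so \cref{thm:extremal} applies.
\end{proof}

\section{Twisted Koszul complexes}\label{sec:twisted}

In this section $p$ is any prime. Let $\varepsilon$ be an injective resolution of $\FF$ by finitely generated $\FF[G]$-modules. Then $\cR=\Hom_{\FF[N]}(\varepsilon,\varepsilon)$ is a dg algebra with an action of $Q$ and with homology $R$.

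Let $W$ be a graded $Q$-representation of dimension $c$ in nonnegative degrees. If $p$ is odd, assume that $W$ lies in odd degrees. Let $\Lambda=\bigoplus_k\Lambda_k$ be the exterior algebra on the dual $W^*$, where $k$ is the exterior degree. It is graded commutative, lies in nonpositive degrees and acts on $\Lambda W$ by contraction. We fix $f\in\Hom^1_Q(W,R)$ and view it as an invariant element of degree one in $R\otimes\Lambda_1$. The Koszul sign rule applies throughout.

\begin{definition}
A \emph{twisting element of order $k$} is a sum $\omega=\omega_1+\dots+\omega_k$ of $Q$-invariant elements $\omega_i\in\cR\otimes\Lambda_i$ of degree one such that $\omega_1$ represents $f$ and $d\omega+\omega^2=0$ modulo $\Lambda_{>k}$. If $k=c$, we obtain the \emph{twisted Koszul complex}
\[K_\omega=(\varepsilon\otimes\Lambda W,\ d+\omega).\]
It is a complex of injective $\FF[G]$-modules. We write $1\in H^0_N(K_\omega)$ for the class given by the subcomplex $\varepsilon\otimes\Lambda^0W$.
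\end{definition}

\begin{lemma}\label{lem:homologyK}
The complex $K_\omega$ is unipotent, and $H^*(K_\omega)\cong\Lambda W$ as graded vector spaces. If $W^0=0$, then $N$ acts trivially on $H^*(K_\omega)$. If $f$ maps a homogeneous basis of $W$ to a regular sequence, then $H^*_N(K_\omega)=R/(f(W))$, generated by $1$.
\end{lemma}
\begin{proof}
Filter $K_\omega$ by the degree $a$ in $\Lambda W$, and refine this filtration by the exterior degree $k$. The quotients are the complexes $\varepsilon\otimes(\Lambda^kW)^a$, which have homology $(\Lambda^kW)^a$ in degree $a$ only. As $a$ does not decrease along the filtration, all connecting maps vanish. If $W^0=0$, then $\omega$ strictly lowers $a$ and no refinement is needed. This proves the first two statements. For the last, filter $\Hom_{\FF[N]}(\varepsilon,K_\omega)$ by the exterior degree. The $E_1$-page is the Koszul complex of $f$.
\end{proof}

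The next lemma is a version with parameters of the usual proof that the cup product is commutative. We say that a finitely filtered complex is \emph{degenerate} if its spectral sequence collapses on the $E_1$-page. Equivalently, every cycle modulo a term of the filtration lifts to a cycle.

\begin{lemma}\label{lem:central}
Let $\Lambda'$ be an exterior algebra on a graded subspace of $W^*$, or a quotient $\Lambda/\Lambda_{>k}$. Let $\omega\in\cR\otimes\Lambda'_{>0}$ have degree one and satisfy $d\omega+\omega^2=0$. Then
\[\cR_\omega=(\cR\otimes\Lambda',\ d+[\omega,-])\]
is degenerate for the filtration by the ideals $\Lambda'_{\geq j}$.
\end{lemma}
\begin{proof}
Let $X=(\varepsilon\otimes\Lambda',d+\omega)$, and write $\Hom$ for maps that are linear over both $\FF[N]$ and $\Lambda'$. Then $\cR_\omega=\Hom(X,X)$. There are $\Lambda'$-linear chain maps
\[\cR_\omega\longrightarrow\Hom(X,\varepsilon\otimes X)\longleftarrow\varepsilon^N\otimes\Lambda'.\]
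The first is induced by $\FF\to\varepsilon$. The second sends $a\otimes\lambda$ to the map $x\mapsto a\otimes\lambda x$; it is a chain map because $\Lambda'$ is graded commutative. All three complexes are free over $\Lambda'$. Modulo $\Lambda'_{>0}$ the maps become
\[\Hom_{\FF[N]}(\varepsilon,\varepsilon)\longrightarrow\Hom_{\FF[N]}(\varepsilon,\varepsilon\otimes\varepsilon)\longleftarrow\Hom_{\FF[N]}(\FF,\varepsilon).\]
These are quasi-isomorphisms, since the two maps $\varepsilon\to\varepsilon\otimes\varepsilon$ are homotopy equivalences of injective resolutions. So the three spectral sequences agree from the $E_1$-page on. The one for $\varepsilon^N\otimes\Lambda'$ collapses, as its differential does not involve $\Lambda'$.
\end{proof}

\begin{lemma}\label{lem:unobstructed}
For $k\geq2$, every twisting element $\omega$ of order $k-1$ extends to one of order $k$. The term $\omega_k$ can be changed by any invariant cycle of degree one in $\cR\otimes\Lambda_k$.
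\end{lemma}
\begin{proof}
We have to solve $d\omega_k=-\sum_{i=1}^{k-1}\omega_i\omega_{k-i}$. Any solution can be averaged over $Q$, so we ignore the action. Choose a homogeneous basis $\xi_1,\dots,\xi_c$ of $W^*$. We can solve the equation for each monomial $\xi_I$ with $|I|=k$ separately, after setting the variables outside $I$ to zero.

Pick $j\in I$, and let $\Lambda'$ be the exterior algebra on the other $k-1$ variables. Write $\omega=\omega'+\eta\xi_j$ with $\omega',\eta\in\cR\otimes\Lambda'$. As $\Lambda'_k=0$, we have $d\omega'+\omega'^2=0$, and therefore
\[d\omega+\omega^2=(d\eta+[\omega',\eta])\,\xi_j.\]
So $\eta$ is a cycle of $\cR_{\omega'}$ modulo $\Lambda'_{k-1}$. By \cref{lem:central}, there is an $\eta'\in\cR\otimes\Lambda'_{k-1}$ such that $\eta+\eta'$ is a cycle. Then $\eta'\xi_j$ is the required term. The second statement is clear from the equation.
\end{proof}

We now map twisted Koszul complexes to a given complex. Let $D$ be a complex of injective $\FF[G]$-modules. Assume that $H^*_N(D)$ is generated over $R$ by a $Q$-invariant class $e$ of degree zero, and that $f(W)$ annihilates $e$. For a twisting element $\omega$ of order $k$, consider the complex
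\[\mathcal H_\omega=\Hom_{\FF[N]}(\varepsilon,D)\otimes\Lambda/\Lambda_{>k},\qquad \iota\mapsto d\iota-(-1)^{|\iota|}\iota\omega.\]
A \emph{solution of order $k$} is an invariant cycle $\iota=\iota_0+\dots+\iota_k$ of degree zero in $\mathcal H_\omega$ such that $\iota_0$ represents $e$. For $k=c$ we have $\mathcal H_\omega=\Hom_{\FF[N]}(K_\omega,D)$, and a solution is an $\FF[G]$-linear chain map $K_\omega\to D$ that takes $1$ to $e$.

Let $\omega$ have order $k$, and let $\iota$ be a solution of order $k-1$ for its truncation. Then $\sum_{i=0}^{k-1}\iota_i\omega_{k-i}$ is an invariant cycle. Its class
\[o_k(\omega,\iota)\in\Hom^1_Q(\Lambda^kW,H^*_N(D))\]
vanishes if and only if $\iota$ extends to a solution of order $k$; here we use averaging again. We have $o_1=ef=0$. For $k\geq2$ and an invariant cycle $a\in\cR\otimes\Lambda_k$ of degree one,
\begin{equation}\label{eq:change}
o_k(\omega+a,\iota)=o_k(\omega,\iota)+e[a].
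\end{equation}
Since $e$ generates $H^*_N(D)$ and $p\nmid|Q|$, every element of $\Hom^1_Q(\Lambda^kW,H^*_N(D))$ has the form $e[a]$.

\begin{lemma}\label{lem:maps}
Under these assumptions the following hold.
\begin{enumerate}
\item There are a twisting element $\omega$ of order $c$ and a chain map $K_\omega\to D$ that takes $1$ to $e$.
\item The class $o_k(\omega,\iota)$ does not depend on the solution $\iota$ of order $k-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), extend $\omega$ order by order using \cref{lem:unobstructed}, and use \eqref{eq:change} to make each obstruction vanish.

For (2), let $k\geq2$ and let $\iota,\iota'$ be two solutions of order $k-1$. By \eqref{eq:change}, changing $\omega_k$ does not affect the difference of their obstructions. So we may assume that $o_k(\omega,\iota)=0$ and extend $\iota$ to order $k$. Then $d\iota=\iota\omega$, and $\theta\mapsto\iota\theta$ is a filtered chain map $\cR_\omega\to\mathcal H_\omega$ over $\Lambda/\Lambda_{>k}$. On $E_1$-pages it is induced by the surjection $R\to H^*_N(D)$. Since $\cR_\omega$ is degenerate by \cref{lem:central}, so is $\mathcal H_\omega$. Hence $\iota'$ lifts to a cycle, and $o_k(\omega,\iota')=0$.
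\end{proof}

\begin{theorem}\label{thm:realization}
Suppose that $R$ is Cohen--Macaulay, and let $J\subset R$ be a $Q$-invariant parameter ideal. The quasi-isomorphism classes of unipotent complexes $C$ over $\FF[G]$ for which $H^*_N(C)\cong R/J$ as graded $R$-modules with $Q$-action are in bijection with $\cK(J)$. Each such complex is quasi-isomorphic to a twisted Koszul complex with $W=W_J$. It is perfect and has $2^r$-dimensional homology.
\end{theorem}
\begin{proof}
Let $W=W_J$, and let $f$ be given by an equivariant section of $J\to J/R^{>0}J$. It maps a homogeneous basis to a regular sequence that generates $J$. By \cref{lem:homologyK,lem:perfect}, every $K_\omega$ is unipotent and perfect with homology $\Lambda W$, and $H^*_N(K_\omega)=R/J$. Such a complex exists by \cref{lem:unobstructed}. So \cref{lem:perfect} shows that $R/J$ vanishes above the degree of $\Lambda^rW$, as was observed in \cite{bensoncarlson}. Thus adding the summand $k=r$ does not change $\cK(J)$.

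We make three choices. We choose $\omega_1$. For each $2\leq k\leq r$, we choose a preferred extension to order $k$ of every twisting element of order $k-1$. Finally, we choose a lift of every element of $\Hom^1_Q(\Lambda^kW,R/J)$ to an invariant cycle in $\cR\otimes\Lambda_k$. For $\kappa=(\kappa_k)\in\cK(J)$, define $\omega(\kappa)$ recursively: its $k$-th term is the sum of the preferred one and the lift of $\kappa_k$. We show that $\kappa\mapsto K_{\omega(\kappa)}$ is the required bijection.

Let $C$ be as in the statement, and let $D$ be an injective resolution of $C$ with generator $e\in H^0_N(D)$. By \eqref{eq:change}, we can choose the $\kappa_k$ successively so that all obstructions vanish. This gives a map $K_{\omega(\kappa)}\to D$ taking $1$ to $e$. It induces an isomorphism on $H^*_N$ and is a quasi-isomorphism by \cref{lem:bottom}.

Suppose that $K_{\omega(\kappa)}$ and $K_{\omega(\kappa')}$ are both quasi-isomorphic to $D$. After rescaling, the quasi-isomorphisms are solutions $\iota$ and $\iota'$. Assume that $\kappa$ and $\kappa'$ agree below $k$, so that the twisting elements agree to order $k-1$. Truncating everything to the appropriate order, \cref{lem:maps}(2) and \eqref{eq:change} give
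\[0=o_k(\omega(\kappa'),\iota')=o_k(\omega(\kappa'),\iota)=o_k(\omega(\kappa),\iota)+e(\kappa'_k-\kappa_k)=e(\kappa'_k-\kappa_k).\]
Hence $\kappa'_k=\kappa_k$, and by induction $\kappa'=\kappa$.
\end{proof}

\section{Perfect complexes with minimal homology}\label{sec:classification}

In this section $R$ is Cohen--Macaulay. We show that \cref{thm:realization} accounts for all unipotent perfect complexes with $2^r$-dimensional homology if $p=2$ or $r\leq2$. The action of $Q$ plays no role in the next two propositions.

\begin{proposition}\label{prop:two}
Let $p=2$, and let $C$ be a unipotent perfect complex over $\FF[N]$ with $2^r$-dimensional homology that starts in degree zero. Then $H^*_N(C)\cong R/J$ for a parameter ideal $J$.
\end{proposition}
\begin{proof}
Choose $0\neq e\in H^0_N(C)=H^0(C)^N$, and let $J\subset R$ be its annihilator. Below, $E$ runs through the elementary abelian subgroups of rank $r$ in $N$, and $S=H^*(BE;\FF)$. By \cref{cor:elementary}, we have $H^*_E(C)=Se\cong S/J_E$ for a parameter ideal $J_E$, and $H^*(C)\cong\Lambda W_{J_E}$. We record three consequences.
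\begin{enumerate}
\item[(a)] We have $H^0_N(C)=\FF e$, and the map $H^{>0}_N(C)\to H^*(C)$ is zero. Indeed, it factors through $S^{>0}e$.
\item[(b)] Let $\bar C$ be the cone of $e\colon\FF\to C$, and let $y\in H^*_N(\bar C)$ have boundary $g\in J$. If $g$ restricts to an element of $S^{>0}J_E$, then $y$ maps to zero in $H^*(\bar C)$. This holds because the boundary map identifies $H^*_E(\bar C)$ with $\Sigma^{-1}J_E$.
\item[(c)] If homogeneous elements $f_1,\dots,f_c\in J$ are linearly independent in $J_E/S^{>0}J_E$ for every $E$, then they form a regular sequence in $R$.
\end{enumerate}
For (c), recall that the minimal primes of $R$ are kernels of restriction maps to elementary abelian subgroups \cite{quillen}. These subgroups have rank $r$, as $R$ is equidimensional. Each $S$ is finite over $R$, and the $f_i$ form a regular sequence in $S$. Hence $R/(f_1,\dots,f_c)$ has dimension $r-c$, and (c) follows.

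Let $n\geq1$, and assume that $H^i_N(C)=R^ie$ for $i<n$. We prove the same for $i=n$. Replace $C$ by its minimal injective resolution. The differential then vanishes on socles, so that $H^*_N(C)=C^N$. Let $U$ be a complement to $R^ne$ in $(C^n)^N$, and let $I\subset C^n$ be an injective hull of $U$. The quotient $D=C/(I\oplus C^{>n})$ is a complex of injectives with
\[H^*_N(D)=R/(J+R^{>n}),\qquad H^i(D)=H^i(C)\quad\text{for }i\leq n-2.\]
Let $f_1,\dots,f_b$ be minimal homogeneous generators of the ideal generated by $J^{\leq n}$, ordered by degree.

We claim that $f_1,\dots,f_c$ are linearly independent in $J_E/S^{>0}J_E$ for every $E$ and every $c\leq b$. Assume this for some $c\geq0$. By (c) and \cref{lem:maps}(1), applied with $G=N$, there are a twisted Koszul complex $K$ on the regular sequence $f_1,\dots,f_c$ and a map $K\to D$ taking $1$ to $e$. Let $Y$ be its cone. Then $H^i(Y)$ is unipotent for $i\leq n-2$, and the boundary map gives
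\begin{equation}\label{eq:cone}
H^*_N(Y)\cong\Sigma^{-1}(J+R^{>n})/(f_1,\dots,f_c).
\end{equation}
Suppose that $c<b$, and put $m=|f_{c+1}|\leq n$. By \eqref{eq:cone} and \cref{lem:bottom}, the group $H^{m-1}_N(Y)$ injects into $H^{m-1}(Y)$. The maps $1\colon\FF\to K$ and $C\to D$ induce a map $\bar C\to Y$ that is compatible with the boundary maps. Let $g\in J^m$ lie outside $(f_1,\dots,f_c)$, and let $y\in H^{m-1}_N(\bar C)$ have boundary $g$. Then $y$ has nonzero image in $H^{m-1}_N(Y)$, hence in $H^{m-1}(Y)$, hence in $H^{m-1}(\bar C)$. By (b), the restriction of $g$ is not in $S^{>0}J_E$. This applies to the sum of $f_{c+1}$ and any linear combination of the earlier $f_i$ of degree $m$. The claim follows by induction.

Now take $c=b$. Then $H^i_N(Y)=0$ for $i\leq n-1$, so $H^{n-1}(Y)^N=0$ by \cref{lem:bottom}. Consider the submodule
\[T=\{x\in C^{n-1}\mid dx\in U\}/dC^{n-2}\subset H^{n-1}(D).\]
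By (a), the elements of $U$ are boundaries in $C$. So there is an exact sequence $0\to H^{n-1}(C)\to T\to U\to0$, and $T$ is unipotent. Its image in $H^{n-1}(Y)$ has no nonzero fixed vector and is therefore zero. Thus $T$ lies in the image of $H^{n-1}(K)$, and
\[\dim H^{n-1}(C)+\dim U\leq\dim H^{n-1}(K)\leq\dim H^{n-1}(C).\]
The second inequality holds because $H^*(K)\cong\Lambda W$, where $W$ embeds into $W_{J_E}$ by the claim. Hence $U=0$, which completes the induction on $n$.

We have shown that $H^*_N(C)=R/J$. The claim for large $n$ and (c) show that $J$ is generated by a regular sequence. Its length is $r$, as $R/J$ is finite-dimensional.
\end{proof}

\begin{proposition}\label{prop:ranktwo}
The statement of \cref{prop:two} holds for every prime $p$ if $r\leq2$.
\end{proposition}
\begin{proof}
The case $r=0$ is trivial. If $r=1$, then $C\simeq B(f)$ for some $f$. By \eqref{eq:BC}, the ring $R/(f)$ is finite-dimensional. So $f$ is a parameter and thus regular, and $H^*_N(C)=R/(f)$.

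Let $r=2$, and let the composition factors of $H^*(C)$ lie in degrees $0\leq m\leq n\leq t$. Truncating $C$ after the first two of them gives a triangle $C'\to C\to C''$ with $C'\simeq B(f)$ and $C''\simeq B(f')[-n]$, where $|f|=m+1$ and $|f'|=t-n+1$. Let $b(i)$ be the dimension of the Tate cohomology group $\hat H^i(N;C')$. As $C$ is perfect, $\hat H^i(N;C'')$ has dimension $b(i+1)$.

The duals of $C'$ and $C''$ are $C'[m]$ and $C''[n+t]$, respectively. Tate duality states that $\hat H^i(N;X)$ is dual to $\hat H^{-1-i}(N;X^*)$. Applied to $C'$ and $C''$, it gives
\[b(i)=b(m-1-i)\qquad\text{and}\qquad b(i)=b(n+t+1-i).\]
So $b$ has the positive period $n+t+2-m$ and is bounded. Tate cohomology agrees with $H^*_N$ in high degrees. By \eqref{eq:BC}, the rings $R/(f)$ and $R/(f')$ have bounded Hilbert functions. Hence each of $f$ and $f'$ is part of a system of parameters and thus regular.

The connecting map of the triangle is now a map $R/(f')\to R/(f)$, given by multiplication by some $g$ of degree $n+1$. Its kernel and cokernel are finite-dimensional. Since $R/(f')$ has depth one, the kernel is zero. Therefore $H^*_N(C)=R/(f,g)$.
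\end{proof}

We can now prove \cref{thm:intro2}, and with it \cref{thm:intro1}, which is the case $N=(\ZZ/2)^r$.

\begin{theorem}\label{thm:classification}
Suppose that $R$ is Cohen--Macaulay, and that $p=2$ or $r\leq2$. The quasi-isomorphism classes of unipotent perfect complexes over $\FF[G]$ with $2^r$-dimensional homology are in bijection with the quadruples $(l,L,J,\kappa)$, where $l\in\ZZ$, $L$ is a one-dimensional $Q$-representation up to isomorphism, $J\subset R$ is a $Q$-invariant parameter ideal, and $\kappa\in\cK(J)$. The quadruple corresponds to the complex $L\otimes K_{\omega(\kappa)}[-l]$.
\end{theorem}
\begin{proof}
Given $C$, let $l$ be the lowest degree with nonzero homology, let $L=H^l_N(C)$, and let $J$ be the annihilator of $H^*_N(C)$. These are invariants of $C$, and $J$ is $Q$-invariant. By \cref{prop:two,prop:ranktwo}, the representation $L$ is one-dimensional, $J$ is a parameter ideal, and $H^*_N(L^{-1}\otimes C[l])\cong R/J$ equivariantly. By \cref{thm:realization}, the complexes with a given triple $(l,L,J)$ correspond bijectively to the elements of $\cK(J)$.
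\end{proof}

Unipotence also holds automatically if the lowest homology group is one-dimensional, as it is for the cochains of a connected space.

\begin{corollary}\label{cor:sylow}
Let $G$ be a finite group of $p$-rank $r$ whose Sylow $p$-subgroup $P$ has Cohen--Macaulay cohomology, and let $N$ be the normal closure of $P$. Suppose that $p=2$ or $r\leq2$. Then the perfect complexes over $\FF[G]$ with $2^r$-dimensional homology whose lowest nonzero homology group is one-dimensional are classified by the quadruples $(l,L,J,\kappa)$ with $J^1=0$.
\end{corollary}
\begin{proof}
By transfer, $R$ is a summand of $H^*(BP;\FF)$ as an $R$-module, so $R$ is Cohen--Macaulay. By \cref{thm:classification} for $P$, the restriction of such a complex to $P$ is a shifted twisted Koszul complex. Its lowest homology group has dimension $2^{\dim W^0}$, so $W^0=0$. By \cref{lem:homologyK}, the group $P$ acts trivially on the homology, and hence so does $N$. Now apply \cref{thm:classification} to $N\subset G$, and note that $W_J^0=J^1$.
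\end{proof}

For $p=2$ this applies to all groups with abelian or dihedral Sylow $2$-subgroups, for instance to all groups $\PSL_2(\FF_q)$.

\section{Examples and counterexamples}\label{sec:examples}

We first show that the invariant $\kappa$ is needed.

\begin{example}\label{ex:rankthree}
Let $G=N=(\ZZ/2)^r$, and let $J$ have parameters of degrees $d_1,\dots,d_r$. Then $\dim\cK(J)$ is the sum, over all $I\subset\{1,\dots,r\}$ with $|I|\geq2$, of the coefficient of $q^{1+\sum_{i\in I}(d_i-1)}$ in
\[\prod_{i=1}^r(1+q+\dots+q^{d_i-1}).\]
If $r\geq3$ and $d_j\geq2$, then the complement of $\{j\}$ contributes a positive term.

For $J=(x_1,x_2,x_3^2)$ in rank three we obtain $\cK(J)\cong\FF$. Write $\FF[G]$ as the exterior algebra on $y_1,y_2,y_3$, dual to the $x_i$. The corresponding complexes are
\[\FF[G]\xrightarrow{\ y_3+cy_1y_2\ }\FF[G],\qquad c\in\FF.\]
They are distinguished by the annihilators of their homology.
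\end{example}

Next we examine the hypotheses of \cref{thm:classification}. In each of the following three cases we obtain a perfect complex with $2^r$-dimensional homology for which $H^*_N$ is not a shift of some $R/J$. We take $G=N$.

\begin{example}
The group $A_5$ has $2$-rank two and Cohen--Macaulay mod $2$ cohomology. Its simple four-dimensional module over $\FF_2$ is projective. This is a perfect complex with $H^*_N=0$, so unipotence cannot be omitted.
\end{example}

\begin{proposition}
If $R$ is not Cohen--Macaulay, then there is a unipotent perfect complex $C$ with $2^r$-dimensional homology such that $H^*_N(C)$ is not cyclic.
\end{proposition}
\begin{proof}
Choose a system of parameters $f_1,\dots,f_r$. Let $c$ be the first index such that $f_c$ is a zero divisor modulo $(f_1,\dots,f_{c-1})$. By \eqref{eq:BC}, the module $H^*_N(B_c)$ is not generated by a single element of degree zero, and this is visible in the degrees up to some $a$. Replace $f_{c+1},\dots,f_r$ by powers of degree greater than $a+1$. Then $H^*_N(B_r)$ agrees with $H^*_N(B_c)$ in degrees up to $a$, and we take $C=B_r$.
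\end{proof}

At odd primes, the examples of Iyengar and Walker have homology of dimension less than $2^r$. We combine them to hit $2^r$ exactly.

\begin{proposition}\label{prop:odd}
Let $p$ be odd. For all sufficiently large $r$, there is a perfect complex over $\FF[(\ZZ/p)^r]$ with $2^r$-dimensional homology that is a direct sum of two complexes with nonzero homology.
\end{proposition}
\begin{proof}
Let $\Omega\subset\ZZ[1/2]$ be the set of positive ratios $\dim H^*(C)/2^r$, for all $r$ and all perfect complexes $C$ over $\FF[(\ZZ/p)^r]$. External tensor products show that $\Omega$ is closed under multiplication. The cochains of a circle with a free $\ZZ/p$-action have ratio $1$. So a ratio that occurs in some rank occurs in all larger ranks, and $\Omega$ is closed under addition. It suffices to write $1$ as a sum of two elements of $\Omega$.

By \cite{iyengarwalker}, the set $\Omega$ contains a number less than $1$. Taking a power, we find a complex $C$ with ratio $\alpha=h/2^r<1/2$. Write $\alpha=a/2^i$ with $a$ odd. A trivial quotient of the top homology group of $C$ and a trivial submodule of its lowest one give a map from a shift of $C$ to $C$ that has rank one on homology. Its cone has ratio $\beta=(2h-2)/2^r<1$, and $\beta$ is a unit modulo $a$.

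Every $x\in\ZZ[1/2]$ with $x>x_0=2^i/(1-\alpha)$ lies in $\Omega$. Indeed, if $2^{is}x$ is an integer and $s\geq1$, then so is $2^{i(s-1)}(x-c\alpha^s)$ for some integer $0\leq c<2^i$. Repeating this step subtracts less than $x_0$ in total and leaves a positive integer.

Choose $m$ with $\alpha^{-m}>2x_0$. Then choose $t$ with $\beta^t<1/2$ and $\beta^t\equiv1$ modulo $a^m$. The number $x=(1-\beta^t)/\alpha^m$ lies in $\ZZ[1/2]$ and exceeds $x_0$. So $1=\beta^t+\alpha^mx$ is a sum of two elements of $\Omega$.
\end{proof}

\section{A topological application to free actions}

For $A_4$ in rank two, R\"uping and Stephan \cite[Theorem~1.3]{ruepingstephan} deduce from their classification that the cochain complexes of free actions are rigid. In higher rank the invariant $\kappa$ could distinguish spaces with the same parameter ideal. The cup product prevents this.

\begin{theorem}\label{thm:rigidity}
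Suppose that $R$ is Cohen--Macaulay, and that $p=2$ or $r\leq2$. Let $X$ be a finite, free $G$-CW complex such that $H^*(X;\FF)$ is unipotent of dimension $2^r$. Then the cellular cochain complex of $X$ is determined up to homotopy equivalence over $\FF[G]$ by
\[J=\ker\bigl(R\to H^*(X/N;\FF)\bigr).\]
Over $\FF[N]$ it is quasi-isomorphic to $B(f_1,\dots,f_r)$ for any system of parameters that generates $J$.
\end{theorem}
\begin{proof}
Let $C$ be the cellular cochain complex. By \cref{prop:two,prop:ranktwo}, the ideal $J$ is a parameter ideal, and $H^*_N(C)=H^*(X/N;\FF)$ is $R/J$, generated by the unit. The cup product of singular cochains gives a unital map $C\otimes C\to C$ in the derived category. Since $f_i\in J$, the unit $\FF\to C$ extends to a map $B(f_i)\to C$ over $\FF[N]$. The composite
\[B(f_1,\dots,f_r)\to C^{\otimes r}\to C\]
takes the generator of $H^*_N$ to the unit. By \eqref{eq:BC} and \cref{lem:bottom}, it is a quasi-isomorphism.

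If $C'$ comes from a second space with the same ideal, we obtain an $\FF[N]$-linear chain map $C\to C'$ that preserves the unit in $H^0_N$. Its average over $Q$ is $\FF[G]$-linear and still preserves the unit. By \cref{lem:bottom} it is a quasi-isomorphism, and thus a homotopy equivalence of bounded complexes of projectives.
\end{proof}

\begin{example}
For $G=N=(\ZZ/2)^3$ and $J=(x_1^2,x_2^2,x_3^2)$, the space $\cK(J)$ is three-dimensional. So over $\FF_2$ there are eight perfect complexes with eight-dimensional homology starting in degree zero and with ideal $J$. Exactly one of them is the cochain complex of a finite, free $G$-CW complex, namely of the product of three circles with the antipodal actions.
\end{example}

\cref{thm:realization} holds at all primes. The gap between \cref{prop:ranktwo,prop:odd} therefore comes down to the following.

\begin{question}
Let $p$ be odd. For which $r\geq3$ does every perfect complex $C$ over $\FF[(\ZZ/p)^r]$ with $2^r$-dimensional homology have $\Ext^*(\FF,C)$ isomorphic to a shift of the quotient by a parameter ideal?
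\end{question}

\end{document}
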